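\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\newcommand{\pr}[1]{\mathsf P\{#1\}}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathbb T}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\Large\rm Local probabilities of first-passage times under Spitzer's condition}

\begin{abstract}
Let $\tau_x$ be the first time a L\'evy process or a random walk $X_t$ goes below $-x$. Spitzer's condition $\pr{X_t\ge0}\to\rho\in(0,1)$ is known to characterise regular variation of the tail of $\tau_x$ with index $\rho-1$. The corresponding local theorem has been proved for processes attracted to a stable law. We show that it holds for every aperiodic process satisfying Spitzer's condition:
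$\pr{t<\tau_x\le t+\Delta}\sim(1-\rho)\Delta\,\pr{\tau_x>t}/t$.
No moments and no regularity of the jump distribution are assumed. The upper bound of this order holds as soon as $\pr{X_t\ge0}$ stays away from $0$ and $1$.\\
{\it Keywords:} L\'evy processes, random walks, first-passage times, ladder epochs, Spitzer's condition, local limit theorem.\\
{\it AMS Subject Classification.} Primary: 60G50, 60G51; secondary 60F99.
\end{abstract}

\section*{Introduction}

Let $\{X_t\}_{t\in\T}$, $X_0=0$, be a real-valued L\'evy process ($\T=[0,\infty)$) or random walk ($\T=\{0,1,\ldots\}$). Put
$$
a(t)=\pr{X_t\ge0},\qquad \tau_x=\inf\{t\in\T: X_t<-x\}.
$$
The level $x$ is fixed, with $x>0$ for a L\'evy process and $x\ge0$ for a random walk. We also fix a positive $\Delta\in\T$. Spitzer's condition reads
\begin{equation}\label{spitzer}
a(t)\to\rho\in(0,1),\qquad t\to\infty .
\end{equation}
It was originally stated for Ces\`aro means, and the two forms are equivalent \cite{doney95,bd}. Condition (\ref{spitzer}) holds if and only if $\pr{\tau_x>t}$ is regularly varying with index $\rho-1$, see \cite{rogozin,bertoin,bgt}. Formal differentiation suggests that
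\begin{equation}\label{local}
\pr{t<\tau_x\le t+\Delta}\sim(1-\rho)\Delta\,\frac{\pr{\tau_x>t}}{t},\qquad t\to\infty .
\end{equation}
The left-hand side need not be monotone, so the monotone density theorem does not apply. Indeed, (\ref{local}) fails for the simple random walk because of parity. This paper answers the question whether periodicity is the only obstruction.

For symmetric continuous steps and $x=0$, relation (\ref{local}) follows from Sparre Andersen's formula. For random walks with finite variance it goes back to Eppel \cite{eppel}. Extensions were found by Alili and Doney \cite{ad} and by Mogul'skii and Rogozin \cite{mr}. Vatutin and Wachtel \cite{vw} proved it for $x=0$ and all aperiodic walks attracted without centring to a two-sided stable law. Under the same assumption Doney \cite{doney12} treated $x>0$, including levels that grow with $t$. Doney and Rivero \cite{dr} obtained the analogous results for asymptotically stable L\'evy processes. These theorems rest on local limit theorems for $X_t$ with a stable limit. Condition (\ref{spitzer}) is much weaker, since under it $X_t$ may have no non-degenerate limit under any normalisation. As far as we know, it has remained open whether (\ref{spitzer}) implies (\ref{local}).

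Theorem \ref{main} shows that it does, for all aperiodic random walks and L\'evy processes. Theorem \ref{upper} gives the upper bound without assuming that $a(t)$ converges.

We follow the approach of Denisov and Shneer \cite{ds}, who studied tails of $\tau_x$ for processes drifting to $-\infty$. They read the Wiener--Hopf identity as a L\'evy--Khinchine formula in the time variable, with L\'evy density essentially $a(t)/t$. When this density is subexponential, a single-big-jump argument transfers its asymptotics to $\pr{\tau_x>t}$. Under (\ref{spitzer}) the density is not even integrable. We therefore take one more difference in time. This gives an integrable convolution, formula (\ref{identity}) below, and we show that again only its end term matters.

For this we need the increments $a(t+s)-a(t)$ to be of order $(s/t)^\beta$ with some $\beta>1-\rho$. The general estimates for consecutive convolution powers in Arak and Zaitsev \cite{az} give the exponent $1/2$ under a quantile condition, which is insufficient when $\rho\le1/2$. They give the exponent $1$ for non-negative characteristic functions, which forces symmetry. Our main new tool, Theorem \ref{smooth}, gives every exponent $\beta<1$ without symmetry. Its proof combines Kolmogorov's splitting into large and small jumps with Marchaud's inequality from approximation theory \cite{dl}. We also use Stone's method of approximation by functions with compactly supported Fourier transform \cite{stone}.

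Section \ref{sec_main} contains the statements. In Section \ref{sec_explicit} we apply them to three classes of processes that need not be attracted to a stable law. The proofs are in Appendix A, and the classical results they use are listed in Appendix B.

\section{Main results}\label{sec_main}

Write $\varphi_t(\theta)=\E e^{i\theta X_t}$.

\begin{defn}
The process $X$ is {\it aperiodic} if either $|\varphi_1(\theta)|<1$ for all $\theta\ne0$ (the non-lattice case), or $X$ is integer-valued and $|\varphi_1(\theta)|<1$ for $0<|\theta|\le\pi$ (the lattice case).
\end{defn}

\begin{defn}
The process $X$ is {\it balanced} if there are $\varepsilon>0$ and $t_0$ such that $\varepsilon\le a(t)\le1-\varepsilon$ for all $t\ge t_0$.
\end{defn}

Condition (\ref{spitzer}) implies that $X$ is balanced. Define
\begin{equation}\label{defq}
q(t)=\exp\Big\{-\int_1^t\frac{1-a(s)}{s}\,ds\Big\},\quad t\ge1,\qquad q(t)=1,\quad t\le1,
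\end{equation}
where $a(s)=a(\lfloor s\rfloor)$ for a random walk.

\begin{thm}\label{main}
Let $X$ be an aperiodic L\'evy process or random walk satisfying (\ref{spitzer}). Then (\ref{local}) holds for every $x$ and $\Delta$. In particular, for an aperiodic random walk,
$$
\pr{\tau_x=n}\sim(1-\rho)\frac{\pr{\tau_x>n}}{n},\qquad n\to\infty .
$$
\end{thm}

\begin{thm}\label{upper}
Let $X$ be aperiodic and balanced. Then $\pr{\tau_x>t}\asymp q(t)$ and
$$
\pr{t<\tau_x\le t+\Delta}=O\big(\pr{\tau_x>t}/t\big),\qquad t\to\infty .
$$
\end{thm}

Let $U$ be independent of $X$, with density $k(y)=c\,y^{-6}\sin^6(y/6)$. The characteristic function $\hat k$ of $U$ vanishes outside $[-1,1]$, and $\E|U|<\infty$. Put
$$
F^\ell_t(y)=\pr{X_t+\ell U>y}.
$$

\begin{thm}\label{smooth}
Let $X$ be balanced. There is $\ell_0\ge1$ such that for every $\beta\in(0,1)$,
$$
\sup_y|F^{\ell_0}_{t+s}(y)-F^{\ell_0}_t(y)|\le C_\beta\,(s/t)^\beta\qquad\mbox{for all positive }s,t\in\T .
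$$
\end{thm}

Theorem \ref{main} yields local characterisations of Spitzer's condition.

\begin{cor}\label{equiv}
Let $X$ be aperiodic and $\rho\in(0,1)$. The following are equivalent:

{\rm (i)} $a(t)\to\rho$;

{\rm (ii)} $t\,\pr{\tau_x\le t+\Delta\mid\tau_x>t}\to(1-\rho)\Delta$;

{\rm (iii)} $\tau_x<\infty$ a.s., and $\pr{t<\tau_x\le t+\Delta}$ is regularly varying with index $\rho-2$.
\end{cor}

{\sc Proof.} Theorem \ref{main} says that (i) implies (ii). Under (ii),
$$
\pr{\tau_x>(n+1)\Delta}/\pr{\tau_x>n\Delta}=1-(1-\rho+o(1))/n .
$$
Being monotone, the tail is then regularly varying with index $\rho-1$, and (iii) follows. Under (iii), summation and Karamata's theorem show that the tail is regularly varying with index $\rho-1$. Theorem \ref{tailthm} then gives (i). \qed

\begin{rem}
The simple random walk shows that aperiodicity cannot be omitted from Theorem \ref{main}. The formula does not extend to $\rho=0$: for the light-tailed processes of \cite{ds} the conditional probability in (ii) has a positive limit. We treat fixed $x$ only, and make no claim about the uniformity in growing $x$ that is known in the stable case.
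\end{rem}

\section{Explicit results}\label{sec_explicit}

By Theorem \ref{tailthm}, under (\ref{spitzer}) we have $\pr{\tau_x>t}\sim V(x)q(t)$ with $0<V(x)<\infty$. So Theorem \ref{main} takes the form
\begin{equation}\label{explicit}
\pr{t<\tau_x\le t+\Delta}\sim(1-\rho)\Delta\,V(x)\,q(t)/t ,
\end{equation}
and it remains to study $a(t)$.

\subsection{Slowly varying tails}

\begin{cor}
Let $X$ be an aperiodic random walk. Suppose that $\pr{|X_1|>y}$ is slowly varying and $\pr{X_1>y}/\pr{|X_1|>y}\to\rho\in(0,1)$ as $y\to\infty$. Then (\ref{explicit}) holds, and $\pr{\tau_x=n}$ is regularly varying with index $\rho-2$.
\end{cor}

{\sc Proof.} By Darling's theorem \cite{darling}, the sum of the moduli of the first $n$ steps, divided by the largest of them, tends to $1$ in probability. So with probability tending to $1$ there is a unique step of largest modulus, and it determines the sign of $X_n$. Hence
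$$
a(n)=n\,\E\{f_n(|X_1|);X_1>0\}+o(1),\qquad n\,\E f_n(|X_1|)\to1,
$$
where $f_n(y)=\pr{|X_1|<y}^{n-1}$. The function $f_n$ is non-decreasing, and $nf_n\to0$ on bounded sets. Integrating the tail ratio against $n\,df_n$ gives $a(n)\to\rho$. \qed

\subsection{Perturbations of symmetric processes}

\begin{cor}
Let $X=Y+Z$ be aperiodic, where $Y$ and $Z$ are independent L\'evy processes or independent random walks. Suppose that $Y$ is symmetric with $\E Y_1^2=\infty$, and that $\E Z_1=0$, $\E Z_1^2<\infty$. Then (\ref{explicit}) holds with $\rho=1/2$.

Let $\Pi_Y$ be the L\'evy measure or step distribution of $Y$. If $\Pi_Y\{|y|>v\}\ge v^{-\alpha}$ for some $\alpha<2$ and all large $v$, then
$$
\pr{t<\tau_x\le t+\Delta}\sim C(x)\,\Delta\,t^{-3/2},\qquad 0<C(x)<\infty .
$$
\end{cor}

{\sc Proof.} Apply (\ref{conc}) below to the balanced process $Y$ with $\ell=\sqrt t$. Since $\E|Z_t|=O(\sqrt t)$, symmetry gives
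$$
|a(t)-\tfrac12|\le\pr{|Y_t|\le|Z_t|}\le C\Big(\int\min(t,y^2)\,\Pi_Y(dy)\Big)^{-1/2}\to0 .
$$
Under the additional assumption this is $O(t^{(\alpha-2)/4})$, so $q(t)\sim ct^{-1/2}$. \qed

\subsection{Semistable processes}

\begin{cor}
Let $X$ be a L\'evy process such that $\{X_{ct}\}$ and $\{c^{1/\alpha}X_t\}$ have the same law for some $c>1$, $\alpha\in(0,2)$. Suppose that $0<a(t)<1$ for all $t>0$. Then
$$
\pr{t<\tau_x\le t+\Delta}=O(t^{\bar\rho-2}),\qquad \bar\rho=\frac1{\ln c}\int_1^c\frac{a(s)}s\,ds .
$$
\end{cor}

{\sc Proof.} By scaling the L\'evy measure is infinite, so $X_t$ has a continuous law and $X$ is aperiodic. The function $a$ is continuous and $a(ct)=a(t)$. Hence $X$ is balanced, $q(t)\asymp t^{\bar\rho-1}$, and Theorem \ref{upper} applies. \qed

\appendix
\section{Proofs of Theorems \ref{main}, \ref{upper} and \ref{smooth}}

Throughout, $X$ is balanced. Constants may depend on the law of $X$ and on $x,\Delta,\beta$.

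Let $\Pi$ be the L\'evy measure of $X$ and $\sigma_0^2$ its Gaussian coefficient. For a random walk, let $\Pi$ be the law of $X_1$ and $\sigma_0=0$. For $\ell\ge1$ write $X_t=B_t+T_t$, where $B_t$ is the sum of the jumps of modulus greater than $\ell$. Put
$$
\lambda=\Pi\{|y|>\ell\},\quad b=\E T_1,\quad \sigma^2=\sigma_0^2+\int_{|y|\le\ell}y^2\,\Pi(dy),\quad K(\ell)=\lambda+\frac{\sigma^2}{\ell^2}.
$$
Then $\E T_t=bt$ and $\mathrm{Var}\,T_t\le\sigma^2t$. The function $K$ is positive and continuous, and it decreases to $0$. The function
$$
\psi(\theta)=-i\theta b+\tfrac12\sigma_0^2\theta^2+\int\big(1-e^{i\theta y}+i\theta y\mathbf 1_{\{|y|\le\ell\}}\big)\Pi(dy)
$$
does not depend on $\ell$. We have $\varphi_t=e^{-t\psi}$ for a L\'evy process and $\varphi_t=(1-\psi)^t$ for a random walk. In both cases $|1-\varphi_s|\le s|\psi|$. Let $R=\mathrm{Re}\,\psi$ and $Q_t(\ell)=\sup_y\pr{y\le X_t\le y+\ell}$.

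\begin{lem}\label{trunc}
There is $\ell_0\ge1$, with $K(\ell_0)\le1/2$ and $\sigma(\ell_0)>0$, such that for all $\ell\ge\ell_0$, $|\theta|\le1/\ell$ and $t>0$,
\begin{gather}
b^2\le C\sigma^2\lambda,\label{drift}\\
R\ge\sigma^2\theta^2/3,\qquad|\psi|^2\le CK(\ell)R,\qquad|\varphi_t|\le e^{-tR/2},\label{sector}\\
Q_t(\ell)\le C\,(tK(\ell))^{-1/2}.\label{conc}
\end{gather}
\end{lem}

{\sc Proof.} Suppose $t\ge t_0$ and $\lambda t\le\varepsilon/2$. Then $\pr{X_t\ne T_t}\le\varepsilon/2$, so both $\{T_t\ge0\}$ and $\{T_t<0\}$ have probability at least $\varepsilon/2$. On one of these events $|T_t-bt|\ge|b|t$. Chebyshev's inequality gives $b^2\le2\sigma^2/(\varepsilon t)$. If $\lambda=0$, let $t\to\infty$. Otherwise take $t=\lfloor\varepsilon/(2\lambda)\rfloor$, which exceeds $\max(t_0,1)$ for large $\ell$. This proves (\ref{drift}).

For $|\theta|\le1/\ell$ we have $\sigma^2\theta^2/3\le R\le2K(\ell)$. By the Cauchy--Schwarz inequality, the bound $\sin^2u\le2(1-\cos u)$ and (\ref{drift}),
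$$
|\mathrm{Im}\,\psi|\le|\theta b|+\sigma^2\theta^2/6+\sqrt{2\lambda R}\le C\sqrt{\lambda R}+R .
$$
Hence $|\psi|^2\le CK(\ell)R$. For a L\'evy process $|\varphi_t|=e^{-tR}$. For a random walk $|\varphi_1|^2=1-2R+|\psi|^2\le1-R$ once $CK(\ell)\le1$. This proves (\ref{sector}).

The bound (\ref{conc}) is a form of the Kolmogorov--Rogozin inequality. By Lemma \ref{esseen},
$$
Q_t(\ell)\le C\ell\int_{|\theta|\le1/\ell}e^{-tR/2}d\theta .
$$
If $\sigma^2/\ell^2\ge K(\ell)/2$, use $R\ge\sigma^2\theta^2/3$. Otherwise $\lambda\ge K(\ell)/2$, and Jensen's inequality gives
$$
e^{-tR/2}\le\frac1\lambda\int_{|y|>\ell}e^{-t\lambda(1-\cos\theta y)/2}\,\Pi(dy).
$$
It remains to note that $\ell\int_{|\theta|\le1/\ell}e^{-M(1-\cos\theta y)}d\theta\le CM^{-1/2}$ for $|y|>\ell$ and $M>0$. \qed

\medskip
{\sc Proof of Theorem \ref{smooth}.} Let $D_sf(t)=f(t+s)-f(t)$, and fix an integer $d$ with $d(1-\beta)>1$. We first show that
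\begin{equation}\label{high}
\sup_y|D_s^dF^{\ell_0}_t(y)|\le C\delta^\beta,\qquad\delta=s/t .
\end{equation}
This is trivial for $\delta\ge1/d$. So let $\delta<1/d$; then only times $u\in[t,2t]$ are involved.

If $tK(\ell_0)\le\delta^{-2\beta}$, put $\ell=\ell_0$. Otherwise choose $\ell>\ell_0$ with $tK(\ell)=\delta^{-2\beta}$. In both cases
\begin{equation}\label{choice}
tK(\ell)\le\delta^{-2\beta},\qquad s\sqrt{K(\ell)/t}\le\delta^{1-\beta}.
\end{equation}
Put $L=\ell\delta^{-3}$ and $W_u(y)=\pr{B_u+LU>y}$, and decompose
$$
F_u^{\ell_0}=(F_u^{\ell_0}-F_u^\ell)+(F_u^\ell-F_u^L)+(F_u^L-W_u)+W_u .
$$
We show that the first and third terms are small, and that the other two have small $d$-th differences.

The first term vanishes if $\ell=\ell_0$. Otherwise, by (\ref{conc}), its modulus is at most
$$
\pr{|X_u-y|\le\ell|U|}\le(2\E|U|+1)Q_u(\ell)\le C\delta^\beta .
$$

For the second term, Fourier inversion gives
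$$
F_u^\ell(y)-F_u^L(y)=\frac1\pi\int_0^{1/\ell}\mathrm{Im}\big(e^{-i\theta y}\varphi_u(\theta)\big)\frac{\hat k(\ell\theta)-\hat k(L\theta)}\theta\,d\theta .
$$
Applying $D_s^d$ replaces $\varphi_u$ by $\varphi_t(\varphi_s-1)^d$. By (\ref{sector}) and (\ref{choice}),
$$
|\varphi_t(\varphi_s-1)^d|\le C\big(s\sqrt{K(\ell)R}\big)^de^{-tR/2}\le C\big(s\sqrt{K(\ell)/t}\big)^d\le C\delta^{d(1-\beta)}.
$$
Also $|\hat k(\ell\theta)-\hat k(L\theta)|\le C\min(1,L\theta)$. So the $d$-th difference of the second term is at most $C\delta^{d(1-\beta)}\ln(1/\delta)\le C\delta$.

For the third term, note that $\sigma\le\ell\sqrt{K(\ell)}$ and, by (\ref{drift}), $|b|\le C\ell K(\ell)$. Hence
$$
\E|T_u|\le|b|u+\sigma\sqrt u\le C\ell\delta^{-2}.
$$
The density of $LU$ is at most $C/L$, so $|F_u^L-W_u|\le C\,\E|T_u|/L\le C\delta$.

Finally, $W_u(y)=\sum_j\pi_u(j)g_j$, where $g_j\in[0,1]$ does not depend on $u$. Here $\pi_u$ is the law of the number of large jumps, which is Poisson with mean $\lambda u$ or binomial with parameters $(u,\lambda)$. The derivative of $\pi_u(j)$ in $u$, or its unit difference, equals $\lambda(\pi_u(j-1)-\pi_u(j))$. By unimodality, and since $\lambda\le1/2$, its $\ell^1$-norm is $2\lambda\max_j\pi_u(j)\le C\sqrt{\lambda/u}$. Therefore
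$$
\|\pi_{v+s}-\pi_v\|_1\le Cs\sqrt{\lambda/v},\qquad v>0 .
$$
Take $v=t/d$ for a L\'evy process, and $v=\lfloor t/d\rfloor\ge1$ for a random walk. Then $D_s^d\pi_t=(\pi_{v+s}-\pi_v)^{*d}*\pi_{t-dv}$. By (\ref{choice}), $|D_s^dW_t|\le C\delta^{d(1-\beta)}$. This proves (\ref{high}).

We now lower the order of the difference by Marchaud's argument. Fix $t$ and let
$$
\omega_j(s)=\sup_{u\ge t}\sup_y|D_s^jF_u^{\ell_0}(y)|\le2^j .
$$
With $S=D_s+1$ the forward shift, we have $D_{2s}=D_s(S+1)$. Hence
$$
D_{2s}^j-2^jD_s^j=D_s^{j+1}\sum_{i=0}^{j-1}2^{j-1-i}(S+1)^i .
$$
It follows that $\omega_j(s)\le2^{-j}\omega_j(2s)+\frac j2\omega_{j+1}(s)$. Iterating,
$$
\omega_j(s)\le\frac j2\sum_{i\ge0}2^{-ij}\omega_{j+1}(2^is).
$$
Since $\beta<1\le j$, the bound $\omega_{j+1}(s)\le C(s/t)^\beta$ for all $s$ implies the same bound for $\omega_j$. Starting from (\ref{high}), we descend to $j=1$. \qed

\medskip
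From now on $\beta=1-\varepsilon/2$. By (\ref{defq}),
\begin{equation}\label{potter}
C^{-1}(t/u)^{\varepsilon}\le q(u)/q(t)\le C(t/u)^{1-\varepsilon},\qquad1\le u\le t .
\end{equation}
In particular $q(t)\to0$, $t^{-\beta}=o(q(t))$, $\int_0^tq(v)dv\le Ctq(t)$ and $\int_1^\infty q(v)dv/v<\infty$. Suppose that a measure $\Lambda$ satisfies $\Lambda[v,\infty)\le Cq(v)$ for all $v\ge0$. Then for $t\ge1$ and $0<\eta\le1$,
\begin{equation}\label{moment}
\int_{[0,\eta t]}(r/t)^\beta\Lambda(dr)\le Ct^{-\beta}\int_0^{\eta t}v^{\beta-1}q(v)dv\le C\eta^{\varepsilon/2}q(t).
\end{equation}

For a random walk, an integral written with a plain $dr$ will mean a sum over integers $r$. Let $N_t=\inf_{s\le t}X_s$ and $G_t(y)=\pr{-N_t\le y}$. For $t\le0$ put $G_t=H:=\mathbf 1_{[0,\infty)}$. Let $\mu_t$ be the law of $X_t^-=\max(-X_t,0)$, and write $(\mu*G)(y)=\int G(y-z)\mu(dz)$.

Differentiate the identity of Theorem \ref{wh} in $\gamma$, and invert the transforms in time and in space. For a L\'evy process the inversion is valid at every $t$, because $\E e^{uN_t}$ is continuous in $t$. We obtain the recursion
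\begin{equation}\label{recursion}
tG_t=\int_{[0,t)}\mu_{t-r}*G_r\,dr .
\end{equation}

\begin{lem}\label{tail}
$G_t(x)\asymp q(t)$ as $t\to\infty$.
\end{lem}

{\sc Proof.} Put $a_x(s)=\pr{X_s\ge-x}$. Then
$$
a(s)G_r(x)\le(\mu_s*G_r)(x)\le a_x(s)G_r(x),
$$
and $a_x(s)-a(s)=O(s^{-1/2})$ by (\ref{conc}). Let $g(\gamma)=\int_{[0,\infty)}e^{-\gamma r}G_r(x)dr$, which is positive. By (\ref{recursion}),
$$
\int_{(0,\infty)}e^{-\gamma r}a(r)dr\le-\frac{g'(\gamma)}{g(\gamma)}\le\int_{(0,\infty)}e^{-\gamma r}a_x(r)dr .
$$
Integrating over $\gamma\in[1/t,1]$ gives $\ln g(1/t)=\int_1^ta(s)ds/s+O(1)$. Thus $g(1/t)\asymp tq(t)$.

Let $I(t)=\int_{[0,t)}G_r(x)dr$. Since $G_r(x)$ is non-increasing in $r$, we have $g(1/t)\asymp I(t)$ and $tG_t(x)\le I(t)$. Keeping only $r\le t/2$ in (\ref{recursion}) gives $tG_t(x)\ge\varepsilon I(t)/2$ for $t\ge2t_0$. \qed

\medskip
Put $p_r=G_{r-\Delta}-G_r\ge0$. Write (\ref{recursion}) at time $t-\Delta$, shift $r$ by $\Delta$, and subtract (\ref{recursion}) at time $t$. This gives
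$$
tp_t-\Delta G_{t-\Delta}=\int_{[0,t)}\mu_{t-r}*p_r\,dr-\int_{[0,\Delta)}\mu_{t-r}*H\,dr .
$$
Since $\int_{[0,t)}p_r\,dr=\Delta H-\int_{[t-\Delta,t)}G_r\,dr$, we arrive at the basic identity
\begin{multline}\label{identity}
tp_t=\Delta G_{t-\Delta}-\mu_t*\int_{[t-\Delta,t)}G_r\,dr\\
+\int_{[0,t)}(\mu_{t-r}-\mu_t)*p_r\,dr-\int_{[0,\Delta)}(\mu_{t-r}-\mu_t)*H\,dr .
\end{multline}
The first line will give the main term.

Assume from now on that $X$ is also aperiodic. To remove the smoothing from Theorem \ref{smooth}, introduce the real-valued function
$$
m(t)=\frac1{2\pi}\int_{|\theta|\le1/\ell_0}\varphi_t(\theta)\,d\theta .
$$
By (\ref{sector}), on this range $|\varphi_{t+s}-\varphi_t|\le Cs\sqrt R\,e^{-tR/2}\le Cs\,t^{-1/2}e^{-ct\theta^2}$. Hence
\begin{equation}\label{mdiff}
|m(t+s)-m(t)|\le Cs/t .
\end{equation}
Write $\langle g\rangle=\int g(y)dy$ in the non-lattice case and $\langle g\rangle=\sum_{y\in\mathbb Z}g(y)$ in the lattice case.

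\begin{lem}\label{stonelem}
Let $g$ be bounded, with finitely many discontinuities, and $g(y)=O(|y|^{-5})$ at infinity. Then
$$
\E g(X_t)=\langle g\rangle m(t)+o\big(|m(t)|+q(t)\big),\qquad t\to\infty .
$$
\end{lem}

{\sc Proof.} Consider the non-lattice case. Let $h$ be continuous, with $\int(1+|y|)|h(y)|dy<\infty$ and with Fourier transform $\hat h$ of compact support. Then $\E h(X_t)=(2\pi)^{-1}\int\hat h\varphi_t\,d\theta$. By aperiodicity, the range $|\theta|>1/\ell_0$ contributes an exponentially small amount. On the remaining range, $|\hat h(\theta)-\hat h(0)|\le C|\theta|$ and $|\varphi_t|\le e^{-ct\theta^2}$. So
\begin{equation}\label{band}
\E h(X_t)=\langle h\rangle m(t)+O(1/t).
\end{equation}
In the lattice case the same computation with Fourier series proves (\ref{band}) for $g$ itself, and the lemma follows since $1/t=o(q(t))$.

In the non-lattice case we approximate $g$. The function
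$$
w(y)=y^{-4}\sin^4y+(y+1)^{-4}\sin^4(y+1)\asymp(1+|y|)^{-4}
$$
satisfies the conditions on $h$. Given $\eta>0$, choose continuous $f_\pm$ of compact support with $f_--\eta w\le g\le f_++\eta w$ and $\langle f_+-f_-\rangle\le\eta$. Let $k_\kappa$ be the density of $\kappa U$. Since $k(y)=O(y^{-6})$, we have $|f_\pm*k_\kappa-f_\pm|\le\eta w$ for small $\kappa$. Then $h_\pm=f_\pm*k_\kappa\pm2\eta w$ satisfy (\ref{band}), $h_-\le g\le h_+$, and $\langle h_+-h_-\rangle\le C\eta$. Therefore
$$
|\E g(X_t)-\langle g\rangle m(t)|\le C\eta|m(t)|+C_\eta/t .
$$
As $\eta$ is arbitrary, the lemma follows. \qed

\medskip
Let $y_0=0$ in the non-lattice case and $y_0=-1/2$ in the lattice case. The function $g(y)=H(y)-\pr{y+\ell_0U>y_0}$ satisfies the conditions of Lemma \ref{stonelem}, and $\langle g\rangle=0$ by the symmetry of $U$. Hence $a(t)-F_t^{\ell_0}(y_0)=o(|m(t)|+q(t))$. Combined with Theorem \ref{smooth}, this gives, uniformly in $0\le r\le t/2$,
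\begin{equation}\label{adiff}
|a(t-r)-a(t)|\le C(r/t)^\beta+o\Big(q(t)+\sup_{t/2\le u\le t}|m(u)|\Big).
\end{equation}

\begin{lem}\label{mbound}
$m(t)=O(q(t))$ as $t\to\infty$.
\end{lem}

{\sc Proof.} Consider the random walk $X_0,X_1,X_2,\ldots$ and let $\nu=\min\{n\ge1:X_n<0\}$. If $X$ is a L\'evy process, Theorem \ref{smooth} and (\ref{conc}) give $a(s)-a(\lfloor s\rfloor)=O(s^{-\beta}+s^{-1/2})$. So the function (\ref{defq}) of this walk is comparable to $q$. In both settings Lemma \ref{tail} therefore yields $\pr{\nu>n}\asymp q(n)$.

Identity (\ref{identity}) for this walk, with $\Delta=1$ and evaluated at $0$, reads
$$
n\pr{\nu=n}=(1-a(n))\pr{\nu\ge n}+\sum_{r=1}^{n-1}(a(n-r)-a(n))\pr{\nu=r}.
$$
The terms with $r>n/2$ add up to $O(q(n))$. To the others we apply (\ref{adiff}) and (\ref{moment}). With $M'_t=\sup_{1\le u\le t}|m(u)|/q(u)<\infty$, we get
\begin{equation}\label{up}
n\pr{\nu=n}\le Cq(n)+o(1)\,q(n)M'_n .
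\end{equation}

Choose $z>0$ with $\pr{X_1<-z}>0$. If $X_{n-1}\ge0$, some cyclic shift of the first $n-1$ steps has non-negative partial sums. Therefore
$$
\pr{\nu=n}\ge\pr{X_1<-z}\,\pr{\nu\ge n,\,X_{n-1}\le z}\ge\frac cn\,\pr{0\le X_{n-1}\le z}.
$$
Lemma \ref{stonelem} with $g=\mathbf 1_{[0,z]}$ now gives $|m(n-1)|\le C(n\pr{\nu=n}+q(n))$. Take $n=\lfloor t\rfloor$ and use (\ref{mdiff}) and (\ref{up}). For all large $t$ we obtain $|m(t)|/q(t)\le C+M'_t/2$. Hence $M'_t$ is bounded. \qed

\medskip
{\sc Proof of Theorems \ref{main} and \ref{upper}.} Write $\mu_t=a(t)\delta_0+\mu_t^-$, where $\mu_t^-$ has distribution function $c_t(z)=\pr{-z\le X_t<0}$. By Lemmas \ref{stonelem} and \ref{mbound},
$$
c_t(z)=\langle\mathbf 1_{[-z,0)}\rangle m(t)+o(q(t)).
$$
This holds uniformly in $z\in[0,x]$: in the non-lattice case by monotonicity in $z$, and in the lattice case because only finitely many sets are involved. Together with (\ref{mdiff}), (\ref{adiff}) and Lemma \ref{mbound}, it gives
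\begin{gather}
c_t(x)\le Cq(t)\quad\mbox{for all }t,\label{f1}\\
\sup_{r\le J}\ \sup_{z\le x}|c_{t-r}(z)-c_t(z)|=o(q(t))\quad\mbox{for each fixed }J,\label{f2}\\
|a(t-r)-a(t)|\le C(r/t)^\beta+o(q(t))\quad\mbox{uniformly in }r\le t/2.\label{f3}
\end{gather}

We evaluate (\ref{identity}) at $y\in[0,x]$. All estimates below are uniform in $y$. The last term of (\ref{identity}) is $o(q(t))$, by (\ref{f2}), (\ref{f3}) and $t^{-\beta}=o(q(t))$. In the second term, $\mu_t^-$ contributes $O(q(t)^2)$, by (\ref{f1}) and Lemma \ref{tail}. Thus
\begin{equation}\label{reduced}
tp_t(y)=\Delta G_{t-\Delta}(y)-a(t)\int_{[t-\Delta,t)}G_r(y)dr+A_t(y)+E_t(y)+o(q(t)),
\end{equation}
where
$$
A_t(y)=\int_{[0,t)}(a(t-r)-a(t))p_r(y)dr,\qquad E_t(y)=\int_{[0,t)}\big((\mu^-_{t-r}-\mu_t^-)*p_r\big)(y)dr .
$$

For $v\in\T$ we have $\int_{[v,\infty)}p_r(y)dr\le\Delta G_{v-\Delta}(x)\le Cq(v)$. By (\ref{f3}) and (\ref{moment}), for $0<\eta\le1/2$,
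\begin{equation}\label{Asmall}
\int_{[0,\eta t]}|a(t-r)-a(t)|p_r(y)dr\le C\eta^{\varepsilon/2}q(t)+o(q(t)).
\end{equation}
The range $r>t/2$ contributes at most $Cq(t/2)$. Hence $A_t(y)=O(q(t))$.

To estimate $E_t$, put
$$
M_t=\sup\{rp_r(y)/q(r):1\le r\le t,\ 0\le y\le x\}<\infty .
$$
Fix an integer $J\ge1$ and split the integral into three ranges.
\begin{itemize}
\item For $r<J$, recall that $p_r$ is a difference of two distribution functions on $[0,\infty)$. So the integrand is bounded by $2\sup_{z\le x}|c_{t-r}(z)-c_t(z)|$, which is $o(q(t))$ by (\ref{f2}).
\item For $J\le r\le t/2$, (\ref{f1}) bounds the integrand by $Cq(t)M_tq(r)/r$. This range contributes at most $Cq(t)M_t\eta_J$, where $\eta_J=\int_{[J,\infty)}q(r)dr/r\to0$ as $J\to\infty$.
\item For $t/2<r<t$, the integrand is at most $Cq(t-r)M_tq(t)/t$. This range contributes at most $CM_tq(t)^2$.
\end{itemize}
Altogether, with $C$ independent of $J$,
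\begin{equation}\label{Ebound}
|E_t(y)|\le CM_tq(t)\big(\eta_J+q(t)\big)+o(q(t)).
\end{equation}

Choose $J$ large. Then (\ref{reduced}) gives $tp_t(y)/q(t)\le C+M_t/2$ for all large $t$ and all $y\in[0,x]$. Hence $M_t$ is bounded, that is,
\begin{equation}\label{pbound}
p_t(x)=O(q(t)/t).
\end{equation}
Letting first $t\to\infty$ and then $J\to\infty$ in (\ref{Ebound}) now shows that $E_t(x)=o(q(t))$. By (\ref{pbound}), $G_r(x)=G_t(x)+o(q(t))$ for $t-\Delta\le r\le t$. So (\ref{reduced}) becomes
\begin{equation}\label{almost}
tp_t(x)=\Delta(1-a(t))G_t(x)+A_t(x)+o(q(t)).
\end{equation}

Suppose now that (\ref{spitzer}) holds. By (\ref{pbound}) and (\ref{potter}), for each fixed $\eta$,
$$
\int_{(\eta t,t)}|a(t-r)-a(t)|p_r(x)dr\le C_\eta\frac{q(t)}t\int_{[0,t)}|a(t-r)-a(t)|dr=o(q(t)).
$$
Since $\eta$ in (\ref{Asmall}) is arbitrary, $A_t(x)=o(q(t))$. By (\ref{almost}) and Lemma \ref{tail},
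\begin{equation}\label{final}
G_{t-\Delta}(x)-G_t(x)\sim(1-\rho)\Delta\,G_t(x)/t .
\end{equation}

For a random walk $G_t(x)=\pr{\tau_x>t}$. So Lemma \ref{tail} and (\ref{pbound}) prove Theorem \ref{upper}, and (\ref{final}) proves Theorem \ref{main}.

For a L\'evy process, $G_{t+\eta}(x)\le\pr{\tau_x>t}\le G_t(x)$ for every $\eta>0$. Hence, for $0<\eta<\Delta$,
$$
G_{t+\eta}(x)-G_{t+\Delta}(x)\le\pr{t<\tau_x\le t+\Delta}\le G_t(x)-G_{t+\Delta+\eta}(x).
$$
Apply (\ref{pbound}) and (\ref{final}) with $\Delta\pm\eta$ in place of $\Delta$, and let $\eta\to0$. Both theorems follow. \qed

\section{Classical results}

The first result is the Wiener--Hopf identity, see \cite[Section 45]{sato} for L\'evy processes and \cite{spitzer} for random walks.

\begin{thm}\label{wh}
Let $\gamma>0$ and $u\ge0$. For a L\'evy process,
$$
\int_0^\infty e^{-\gamma t}\,\E e^{uN_t}dt=\exp\Big\{\int_0^\infty\frac{e^{-\gamma t}\,\E e^{-uX_t^-}-e^{-t}}t\,dt\Big\}.
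$$
For a random walk,
$$
\sum_{n\ge0}e^{-\gamma n}\,\E e^{uN_n}=\exp\Big\{\sum_{n\ge1}\frac{e^{-\gamma n}}n\,\E e^{-uX_n^-}\Big\}.
$$
\end{thm}

The second is Esseen's inequality, see \cite[Chapter 1]{petrov}.

\begin{lem}\label{esseen}
There is an absolute constant $C$ such that for any random variable $Z$ and any $\ell>0$,
$$
\sup_y\pr{y\le Z\le y+\ell}\le C\ell\int_{|\theta|\le1/\ell}|\E e^{i\theta Z}|\,d\theta .
$$
\end{lem}

The last result is used only in Corollary \ref{equiv} and Section \ref{sec_explicit}. See \cite{rogozin}, \cite[Section 8.9]{bgt} and \cite[Chapter VI]{bertoin}, together with \cite{doney95,bd}.

\begin{thm}\label{tailthm}
Let $\rho\in(0,1)$. Condition (\ref{spitzer}) holds if and only if $\pr{\tau_x>t}$ is regularly varying with index $\rho-1$. In this case $\pr{\tau_x>t}\sim V(x)q(t)$, where $V$ is a constant multiple of the renewal function of the descending ladder heights.
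\end{thm}

This is usually stated with the Laplace exponent of the descending ladder time at the point $1/t$ in place of $q(t)$. Under (\ref{spitzer}) the ratio of the two has a finite positive limit.

\end{document}
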